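\documentclass[journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bzero}{\mathbf{0}}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{The Parameters of Lifted Multiplicity Codes:\\
A Short Proof and a Correction}
\author{Claude}
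\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lifted multiplicity codes are evaluation codes of rate close to one in which
every symbol can be recomputed from a few lines. Holzbaur, Polyanskaya,
Polyanskii, Vorobyev and Yaakobi bounded their rate, distance and availability
for any number $m$ of variables, and stated a guarantee for local
self-correction. We prove the first three bounds, in full generality, by a
short argument. The rate comes from one inequality on the binary digits of the
exponents of a bad monomial. The other properties come from one estimate for
the weight of a codeword on the lines through a point.

The self-correction guarantee turns out to be false for $m=2$, and we show that
no algorithm attains it there. We prove a corrected guarantee for all
parameters. We also prove the original one for $m\ge7$, and for $m\ge4$ when the
multiplicity is at least four.
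\end{abstract}

\section{Introduction}

A code has good \emph{locality} if each symbol of a codeword can be computed
from few other symbols, and good \emph{availability} if this can be done from
many disjoint sets. These properties underlie locally correctable codes
(LCCs)~\cite{KT}, PIR codes and batch codes. Reed-Muller codes have both,
because a polynomial of low degree still has low degree on every line. The
price is a low rate.

Two constructions bring the rate close to one. The \emph{lifted Reed-Solomon
(RS) codes} of Guo, Kopparty and Sudan~\cite{GKS} admit every polynomial that
agrees on each line with one of low degree, whatever its total degree. The
\emph{multiplicity codes} of Kopparty, Saraf and Yekhanin~\cite{KSY} store
derivatives together with values. Wu~\cite{Wu} and Li and Wootters~\cite{LW}
merged the two ideas into \emph{lifted multiplicity codes}, and~\cite{LW}
contains a detailed analysis for two variables.

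An arbitrary number $m$ of variables was treated by Holzbaur, Polyanskaya,
Polyanskii, Vorobyev and Yaakobi~\cite{HPPVY}, following work on lifted RS
codes in~\cite{PV,HPPV}. Their bound on the redundancy involves the largest
eigenvalue $\lambda_m$ of the matrix $A=(A_{j,k})_{0\le j,k<m}$ given by
\begin{equation}\label{eq:A}
A_{j,0}=\sum_{w\ge 2j+1}\binom mw,\qquad
A_{j,k}=\binom{m}{2j+1-k}\quad(k\ge1).
\end{equation}
We know of no later simplification of their argument.

\subsection{Our contribution}

We reprove the main theorem of~\cite{HPPVY}, except for one assertion that has
to be changed. Throughout, $q$ and $s$ are powers of two, $s<q$ and
$1\le r<q$. We write $\C$ for the $[m,s,qs-r,q]$ lifted multiplicity code
(Definition~\ref{def:code}) and put
\[
D:=\Big\lfloor\frac rs\Big\rfloor=\Big\lceil\frac{r-s+1}{s}\Big\rceil,
\qquad \Delta_{\min}:=D\,\frac{q-s}{q^2}.
\]
Let $0<\alpha<1/4$. A \emph{corrector} is a randomized algorithm that is given
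a position $\bw$ and query access to a word $\by$ at relative distance less
than $\alpha\Delta_{\min}$ from some $\bc\in\C$. It \emph{fails} if its output
is not $c_\bw$. The assertion in question is the following.
\begin{quote}
$(\ast)$ If $s^{m-2}=o(\log q)$, some corrector makes at most $(q-1)s^{m-1}$
queries and fails with probability at most $2\alpha+o(1)$ as $q\to\infty$.
\end{quote}

\begin{theorem*}[Parameters of $\C$]\ \\
\textbf{Code rate:} The rate of $\C$ is
$1-O_m\big(s^{-1}(q/r)^{\log\lambda_m-m}\big)$.\\
\textbf{Distance:} The relative distance of $\C$ is at least $\Delta_{\min}$,
which equals $\frac{r}{qs}(1+o(1))$ if $s=o(r)$.\\
\textbf{Availability:} If $r=s$, every symbol has $(q/s)^{m-1}$ pairwise
disjoint recovering sets, each of size $(q-1)s^{m-1}$.\\
\textbf{Local self-correction:}
\begin{enumerate}
\item[(a)] For every integer $k$ with $s\le k\le q$, some corrector makes
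$(q-1)k^{m-1}$ queries and fails with probability less than
$2\alpha k/(k-s+1)$.
\item[(b)] Assertion $(\ast)$ is true if $s=1$, and also if $m\ge4$ and
$s^{m-1}\ge64$.
\item[(c)] Assertion $(\ast)$ is false if $m=2$ and $r=s\ge4$ is fixed. In that
case every corrector with at most $(q-1)s$ queries fails on some input with
probability at least $1-e^{-\alpha s}-o(1)$.
\end{enumerate}
\end{theorem*}

Some comments place the result and its proof in context.
\begin{itemize}
\item The rate analysis of~\cite{HPPVY} counts exponent vectors whose binary
digits contain a subset with a prescribed sum. It needs a digit-clearing
procedure, a lemma on removing the leading digit, a bijection, and a passage
between two notions of bad monomial. Our point is that no subset ever has to be
constructed. It is enough that the low digits have a large \emph{total}, and for
this inequality the recurrence with matrix $A$ is immediate. The same
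computation covers all $s$, whereas the argument in~\cite[Section~IV]{HPPVY}
assumes $s\ge m$. Since we bound the codimension directly, we also avoid the
double induction for linear independence in~\cite[Appendix~A]{HPPVY}.

\item Distance, availability and part~(a) are three readings of one
inequality,~\eqref{eq:cone} below. No interpolation lemma and no extremal
hypergraph theorem is needed.

\item By~(c), the theorem of~\cite{HPPVY} cannot be proved exactly as printed.
Part~(a) repairs it with no condition on $s$. The choice $k=s$ keeps the number
of queries in $(\ast)$ and gives failure probability $2\alpha s$. The choice
$k=\lceil s/\varepsilon\rceil\le q$ costs a constant factor in queries and
gives $2\alpha/(1-\varepsilon)$. Nothing else depends on the counterexample,
and the PIR and batch codes of~\cite{HPPVY} do not rely on $(\ast)$.

\item Several ingredients are borrowed. Testing monomials by Lucas's theorem
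goes back to~\cite{GKS}, where a common run of zero digits is shown to make a
monomial good. The family of monomials and the splitting of exponents modulo
$q$ follow~\cite{LW,HPPVY}. The matrix $A$ and the recursion on the leading
digit are from~\cite{HPPV,HPPVY}. Transfer matrices for carries were studied by
Holte~\cite{Holte} and applied to partially lifted codes in~\cite{FGW}.
Lemma~\ref{lem:lines} isolates the reasoning in the distance proof
of~\cite{HPPVY}, and grids of directions come from~\cite{KSY,AY}.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:prelim} defines the codes. Section~\ref{sec:rate} bounds their
rate, and Section~\ref{sec:dist} their distance and availability.
Section~\ref{sec:lcc} proves~(a) and~(b), and Section~\ref{sec:concl} lists what
remains open. The Appendix proves~(c).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are binary, $q=2^\ell$, and $\Z_n=\{0,\dots,n-1\}$. Constants in
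$O_m$ and $\Omega_m$ depend on $m$ alone. For a vector $\bd$ of $m$
non-negative integers, $\deg\bd$ is the sum of its entries and
$\X^\bd=X_1^{d_1}\cdots X_m^{d_m}$. Floors and remainders of vectors are taken
entrywise. We write $\bi\le_2\bd$ if each binary digit of each $i_j$ is at most
the corresponding digit of $d_j$.

We use three textbook facts.
\begin{itemize}
\item \emph{Lucas:} $\prod_j\binom{d_j}{i_j}$ is odd if and only if
$\bi\le_2\bd$.
\item \emph{Schwartz--Zippel:} a non-zero polynomial of degree less than $s$
vanishes on at most a fraction $(s-1)/k$ of a Cartesian product of sets of
size $k$.
\item \emph{Perron--Frobenius}~\cite[Ch.~8]{HJ}: the spectral radius of a
non-negative matrix is at least as large as each diagonal entry, and it is an
eigenvalue with a non-negative left eigenvector.
\end{itemize}

\subsection{Lifted multiplicity codes}

For $\ba\in\F_q^m$, let $\m_\ba\subset\F_q[\X]$ be the ideal of polynomials
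vanishing at $\ba$. The Hasse derivatives of $f$ of order less than $s$ at $\ba$
are the coefficients of the terms of degree less than $s$ in $f(\ba+\X)$.
Knowing them is the same as knowing $f$ modulo $\m_\ba^s$. We therefore define
the \emph{word} of $f$ as
\[
\ev(f):=(f \bmod \m_\ba^s)_{\ba\in\F_q^m}\ \in\
W:=\prod_{\ba\in\F_q^m}\F_q[\X]/\m_\ba^s,
\qquad \dim_{\F_q} W=\binom{s+m-1}{m}q^m .
\]
Two univariate polynomials have the same word exactly when they are congruent
modulo $(T^q-T)^s=T^{qs}-T^s$.

\begin{defn}[Lifted multiplicity code~\cite{LW,HPPVY}]\label{def:code}
A polynomial $f\in\F_q[\X]$ is \emph{good} if, for all $\bw,\bv\in\F_q^m$, the
remainder of $f(\bw+T\bv)$ modulo $T^{qs}-T^s$ has degree less than $qs-r$.
Otherwise it is \emph{bad}. The code $\C$ is the subspace
$\{\ev(f): f\text{ good}\}$ of $W$. For $s=1$ it is the lifted RS code.
\end{defn}

For $m=1$ this is a univariate multiplicity code of dimension $qs-r$ and
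distance at least $D+1$, and $\lambda_1=1$. All positive claims, including
$(\ast)$, are then immediate. From now on $m\ge2$.

Call $\X^\bd$ \emph{reduced} if $\deg\lfloor\bd/q\rfloor<s$.

\begin{lemma}\label{lem:span}
The codimension of $\C$ in $W$ is at most the number of bad reduced monomials.
\end{lemma}
\begin{proof}
The map $\ev$ is onto by the Chinese remainder theorem. If $\X^\bd$ is not
reduced, then
$\prod_j X_j^{d_j\bmod q}(X_j^q-X_j)^{\lfloor d_j/q\rfloor}$
has the zero word and equals $\X^\bd$ plus terms of lower degree. By induction
on the degree, the words of the reduced monomials span $W$. Those of the good
ones lie in $\C$.
\end{proof}

\section{Analysis of the rate}\label{sec:rate}

\subsection{Computing the number of heavy vectors}

Put $\sigma_h(\bd):=\sum_j(d_j\bmod 2^h)$, the total value of the $h$ lowest
digits of the entries of $\bd$.

\begin{defn}[Heavy vector]
A vector $\bd\in\Z_{2^b}^m$ is \emph{$R$-heavy} if $\sigma_h(\bd)\ge2^h-R$ for
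all $h\le b$.
\end{defn}

\begin{example}
Let $m=2$ and $R=1$. A pair is heavy when adding $d_1+d_2+1$ in binary produces
a carry in each of the $b$ columns. This says that no column consists of two
zeros, so there are $3^b$ heavy pairs. Accordingly, $\lambda_2=3$.
\end{example}

\begin{lemma}\label{lem:count}
For $1\le R\le q$, the number of $R$-heavy vectors in $\Z_q^m$ is
$O_m(R^{m-\log\lambda_m}q^{\log\lambda_m})$.
\end{lemma}
\begin{proof}
For $j\ge0$ and $b\ge b_0:=\lceil\log R\rceil$, let $N_j(b)$ count the
$R$-heavy $\bd\in\Z_{2^b}^m$ with
\[
\deg\bd\ge(j+1)2^b-R .
\]
Then $N_0(b)$ counts all heavy vectors. For $j\ge m$ we have $N_j(b)=0$,
because $\deg\bd<m2^b$ and $R\le2^b$.

Write a vector of $\Z_{2^{b+1}}^m$ as $\bd+2^b\mathbf e$, where
$\bd\in\Z_{2^b}^m$ and $\mathbf e\in\{0,1\}^m$ has $w$ ones. It is counted by
$N_j(b+1)$ exactly when $\bd$ is heavy and $\deg\bd\ge(2j+2-w)2^b-R$. Hence
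\[
N_j(b+1)=\sum_{w=0}^m\binom mw N_{\max(2j+1-w,\,0)}(b).
\]
By~\eqref{eq:A}, this reads $\bN(b+1)=A\,\bN(b)$ for
$\bN=(N_0,\dots,N_{m-1})^{\mathsf T}$.

Let $\bz$ be a non-negative left eigenvector of $A$ for $\lambda_m$. We check
that it is positive. Since $\lambda_m\ge A_{0,0}>1=A_{m-1,m-1}$, it has a
positive entry $z_j$ with $j\le m-2$. For every such $j$ we have
$A_{j,j+1}=\binom mj>0$ and, if $j\ge1$, also $A_{j,j-1}\ge\binom m{j+2}>0$.
The inequality $\lambda_mz_k\ge z_jA_{j,k}$ thus spreads positivity to all
entries. Consequently
\[
z_0N_0(\ell)\le\bz\cdot\bN(\ell)=\lambda_m^{\ell-b_0}\,\bz\cdot\bN(b_0)
=O_m\big(\lambda_m^{\ell-b_0}2^{mb_0}\big),
\]
and $R\le2^{b_0}<2R$ gives the claim.
\end{proof}

\subsection{From bad monomials to heavy vectors}

\begin{lemma}\label{lem:bad}
Let $R:=\min(r+m,q)$. If $\X^\bd$ is reduced and bad, then $\bd\bmod q$ is
$R$-heavy and $\deg\lfloor\bd/q\rfloor\ge s-m$.
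\end{lemma}
\begin{proof}
By Lucas's theorem, $(\bw+T\bv)^\bd$ is a linear combination of powers
$T^{\deg\bi}$ with $\bi\le_2\bd$. Reduction modulo $T^{qs}-T^s$ lowers an
exponent by a multiple of $qs-s$. As $\X^\bd$ is bad, some $\bi\le_2\bd$
satisfies
\[
\deg\bi=qs-\rho+k(qs-s)\qquad\text{with } 1\le\rho\le r,\ k\ge0.
\]
As $\X^\bd$ is reduced, $\deg\bi\le\deg\bd\le(s-1)q+m(q-1)$. Together with
$\rho<q$ this gives $ks<m$.

For $h\le\ell$ we have $\sigma_h(\bi)\equiv\deg\bi\equiv-(\rho+ks)\pmod{2^h}$.
So $\sigma_h(\bi)+\rho+ks$ is a positive multiple of $2^h$, and
\[
\sigma_h(\bd)\ge\sigma_h(\bi)\ge2^h-(r+m).
\]
Trivially also $\sigma_h(\bd)\ge2^h-q$, which proves the first claim. The
second follows from $\deg\bd>(s-1)q$ and $\deg(\bd\bmod q)<mq$.
\end{proof}

\subsection{Code rate}

\begin{proof}[Proof of the rate bound]
For a bad reduced monomial, the entries of $\lfloor\bd/q\rfloor$ lie in $\Z_s$
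and their sum takes one of at most $m$ values. This leaves at most $ms^{m-1}$
choices for $\lfloor\bd/q\rfloor$. Since $r\le R\le(m+1)r$,
Lemmas~\ref{lem:span}--\ref{lem:bad} show that $\C$ has codimension
$O_m(s^{m-1}r^{m-\log\lambda_m}q^{\log\lambda_m})$. Now divide by
$\dim W\ge s^mq^m/m!$.
\end{proof}

\begin{remark}
For $s=1$ the bound is sharp~\cite[Theorem~1]{HPPVY}. This is not part of the
main theorem, but the same count shows it. Put $b=\lfloor\log r\rfloor$ and
$n=\ell-b$. With $R=1$ we have $\bz\cdot\bN(n)=z_0\lambda_m^n$ and $N_j\le N_0$,
so $\Z_{2^n}^m$ contains $\Omega_m(\lambda_m^n)$ vectors $\bd'$ that are
$1$-heavy. View the non-zero digits of such a $\bd'$ as coins. No coin exceeds
the sum of the smaller ones by more than one, so, by induction, every amount up
to their total can be paid (Brown's criterion~\cite{Brown}). In particular, some
$\bi'\le_2\bd'$ has degree $2^n-1$. For each of the $2^{mb}$ vectors $\bd$ with
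$\lfloor\bd/2^b\rfloor=\bd'$, we get $2^b\bi'\le_2\bd$ of degree $q-2^b$.
By~\cite{GKS}, the lifted RS code is spanned by monomials $\X^\bd$,
$\bd\in\Z_q^m$, none of which has an $\bi\le_2\bd$ with $q-r\le\deg\bi<q$. Its
codimension is therefore $\Omega_m(2^{mb}\lambda_m^n)$.
\end{remark}

\section{Distance and availability}\label{sec:dist}

Fix a position $\bw$. For $\bv\in\F_q^{m-1}$, let
$L_\bv:=\{\bw+t(1,\bv):t\in\F_q\setminus\{0\}\}$. These punctured lines are
pairwise disjoint.

\begin{lemma}\label{lem:lines}
Let $\bc\in\C$ and $c_\bw\ne0$. There is a non-zero polynomial $H$ in $m-1$
variables, of degree less than $s$, such that $\bc$ has at least $D$ non-zero
symbols on $L_\bv$ whenever $H(\bv)\ne0$.
\end{lemma}
\begin{proof}
Let $\bc=\ev(f)$ with $f$ good. Then $f(\bw+\X)$ has a non-zero homogeneous
part $F$ of some degree $e<s$. Put $H(\bv):=F(1,\bv)$. This is a non-zero
polynomial, and $H(\bv)$ is the coefficient of $T^e$ in $f(\bw+T(1,\bv))$.

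If $H(\bv)\ne0$, the remainder $g$ of $f(\bw+T(1,\bv))$ modulo $(T^q-T)^s$ is
therefore non-zero. Each zero symbol of $\bc$ on $L_\bv$ gives an $s$-fold root
of $g$. Since $\deg g<qs-r$, there are at most
$\lfloor(qs-r-1)/s\rfloor=q-1-D$ of them.
\end{proof}

A \emph{$k$-cone} is the union of the $L_\bv$ over a grid
$Q_2\times\dots\times Q_m$, where $Q_j\subseteq\F_q$ and $|Q_j|=k\ge s$. It has
$(q-1)k^{m-1}$ points. Apply Lemma~\ref{lem:lines} to the difference of two
codewords, and the Schwartz--Zippel bound to $H$. For $\bc,\bc'\in\C$ we obtain
\begin{equation}\label{eq:cone}
c_\bw\ne c'_\bw\ \Longrightarrow\
\bc\text{ and }\bc'\text{ differ in at least }D(k-s+1)k^{m-2}
\text{ points of every $k$-cone.}
\end{equation}

\begin{proof}[Proof of the distance bound]
Take $k=q$ in~\eqref{eq:cone} and divide by $q^m$. If $s=o(r)$, then
$D=(1+o(1))r/s$ and $s=o(q)$, which gives the asymptotic form.
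\end{proof}

\begin{proof}[Proof of the availability bound]
Here $D=1$. By~\eqref{eq:cone} with $k=s$, the symbols on any $s$-cone determine
$c_\bw$. Partition $\F_q$ into $q/s$ blocks of size $s$. Taking each $Q_j$ to be
a block gives $(q/s)^{m-1}$ disjoint $s$-cones.
\end{proof}

\section{Locally correctable codes}\label{sec:lcc}

\subsection{Preliminaries and prior work}

The correctors in~\cite{KSY,Kop} decode each line through $\bw$ separately and
then combine the answers, tolerating some wrong lines. Guo and
Kopparty~\cite[Appendix~B]{GK} weight the answer of a line by its reliability.
The corrector in~\cite[Theorem~12]{HPPVY} reads a random $s$-cone and needs all
of its lines to be decoded correctly. Its analysis divides the number of
favourable grids by $q^{m-1}$, although there are $\binom qs^{m-1}$ equally
likely grids. This is the source of the error in $(\ast)$.

We simply take a codeword nearest to what has been read. Like $(\ast)$, our
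statements concern queries, and we make no claim on running time. We may assume
$D\ge1$, since otherwise no $\by$ meets the hypothesis. Note that $\by$ has
fewer than $\alpha Dq^{m-1}$ errors.

\subsection{Self-correction from a random cone}

\begin{proof}[Proof of~(a)]
Choose the sets $Q_j$ of size $k$ uniformly and independently, and read $\by$ on
the resulting cone. Output $c'_\bw$, where $\bc'$ is a codeword nearest to $\by$
on the cone. A given point lies in the cone with probability at most
$(k/q)^{m-1}$, so the expected number of errors read is less than
$\alpha Dk^{m-1}$. By~\eqref{eq:cone}, failure requires at least
$\frac12D(k-s+1)k^{m-2}$ of them. Markov's inequality finishes the proof.
\end{proof}

\subsection{Self-correction from independent lines}

Independent directions do better than a grid. For $s=o(q^{1/16})$, the next
theorem attains the failure probability of $(\ast)$ with $O(s^{m-1})$ lines,
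whatever $m$ is. Let $K:=\binom{s+m-2}{m-1}$ be the dimension of the space of
polynomials of degree less than $s$ in $m-1$ variables.

\begin{theorem}\label{th:sample}
If $s=o(q^{1/16})$ and $n\ge\max(54,16K/5)$, some corrector makes at most
$(q-1)n$ queries and fails with probability at most $2\alpha+o(1)$.
\end{theorem}
\begin{proof}
Draw $\bv_1,\dots,\bv_n$ uniformly and independently from $\F_q^{m-1}$. For two
words that differ in $e_i$ points of $L_{\bv_i}$, put
$\delta:=\frac1n\sum_i\min(1,e_i/D)$. This is a pseudometric. Output $c'_\bw$
for a codeword $\bc'$ that minimizes $\delta(\by,\bc')$.

By Schwartz--Zippel and a union bound, the probability that some non-zero $H$
of degree less than $s$ vanishes at $n/3$ or more of the $\bv_i$ is at most
\[
q^K2^n(s/q)^{n/3}\le(8sq^{-1/16})^{n/3}=o(1).
\]
Outside this event, Lemma~\ref{lem:lines} shows that codewords differing at
$\bw$ are more than $2/3$ apart. The output is then correct if
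$\delta(\by,\bc)\le1/3$.

Now $\delta(\by,\bc)$ is an average of $n$ independent $[0,1]$-valued variables
with a common mean $\mu<\alpha<1/4$. By Chebyshev's inequality it exceeds $1/3$
with probability at most
\[
\frac{\mu(1-\mu)}{n(1/3-\mu)^2}\le\frac{108\mu}{n}\le2\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of~(b)]
For $s=1$, take $k=1$ in~(a). In the other case, either $m\ge4$ and $s\ge4$, or
$m\ge7$ and $s=2$. The ratio
$K/s^{m-1}=\prod_{j=1}^{m-1}\frac{s+j-1}{js}$ is non-increasing in $m$ and in
$s$. It equals $5/16$ at $(m,s)=(4,4)$ and $7/64$ at $(7,2)$. Moreover,
$s^{m-2}=o(\log q)$ implies $s=o(q^{1/16})$. So Theorem~\ref{th:sample} applies
with $n=s^{m-1}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The situation for the main theorem of~\cite{HPPVY} is as follows.
\begin{enumerate}
\item The bounds on rate, distance and availability hold as stated. They follow
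from an inequality on digit sums and a weight estimate on cones.
\item The self-correction assertion $(\ast)$ is false in general, and it is true
in the range given in~(b). We have not decided it for $m=3$ with $s\ge2$, nor
for $s=2$ with $2\le m\le6$. In these cases Theorem~\ref{th:sample} gives its
conclusion with a constant factor more queries.
\end{enumerate}

\appendix[A counterexample to $(\ast)$]

Let $m=2$, let $r=s\ge4$ be fixed, and let $q$ be large. The hypothesis of
$(\ast)$ holds, since $s^{m-2}=1$. We show that $(q-1)s$ queries are the bare
minimum even without noise, so that one erased symbol among them defeats any
corrector. The following result is used here and nowhere else.

\begin{theorem}[Sz\H{o}nyi and Weiner~{\cite[Theorem~4.3]{SW}}, binary case]
\label{th:SW}
Let $q\ge32$ be a power of two. A word of weight
$w<(\lfloor\sqrt q\rfloor+1)(q+1-\lfloor\sqrt q\rfloor)$ in the binary code
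spanned by the lines of $\mathrm{PG}(2,q)$ is a sum of $\lceil w/(q+1)\rceil$
distinct lines.
\end{theorem}

\begin{lemma}\label{lem:size}
Let $S\subseteq\F_q^2\setminus\{\bzero\}$ and $|S|<(q-1)s$. Then some codeword
vanishes on $S$ but not at $\bzero$.
\end{lemma}
\begin{proof}
Suppose not. Let $\mathcal P$ be the space of bivariate polynomials of degree
less than $s$, and represent each symbol by its unique representative in
$\mathcal P$. A \emph{check} is a family $(\psi_\ba)$ of linear functionals on
$\mathcal P$, zero for $\ba\notin S\cup\{\bzero\}$, such that
$\sum_\ba\psi_\ba(c_\ba)=0$ for all $\bc\in\C$. By our supposition, $c_\bzero$
is a linear function of the symbols on $S$. So every functional occurs as
$\psi_\bzero$ in some check.

Let $\mathcal L$ be the set of affine lines with at least $q-s$ points in
$S\cup\{\bzero\}$. Then $|\mathcal L|\le s$, since $s+1$ such lines would cover
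at least $(s+1)(q-s)-\binom{s+1}2>qs$ points of that set. Let $E_L$ be a
polynomial of degree one that defines the line $L$.

\smallskip
\textbf{Step 1:} \emph{Every check has the form
$\psi_\ba=\sum_{L\in\mathcal L,\,L\ni\ba}\phi_L$ for some functionals $\phi_L$.}

Let $u\in\mathcal P$, and let $g$ be a polynomial whose values sum to zero on
every line. On each line, $g$ reduces modulo $T^q-T$ to degree at most $q-2$.
Hence $ug^s$ reduces modulo $(T^q-T)^s$ to degree at most $s-1+s(q-2)<qs-s$, so
it is good. Its symbol at $\ba$ is $g(\ba)^su$, because
$g^s-g(\ba)^s=(g-g(\ba))^s\in\m_\ba^s$. As $x\mapsto x^s$ is an automorphism of
$\F_q$, the function $\ba\mapsto\psi_\ba(u)$ is orthogonal to every function
with zero line sums. It is therefore a linear combination of indicator
functions of lines.

Expand this combination in a basis of $\F_q$ over $\F_2$. Each component is a
binary sum of lines with support in $S\cup\{\bzero\}$. Completing the lines
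projectively adds at most $q+1$ points to the support, so the weight stays below
$(s+1)(q+1)$. By Theorem~\ref{th:SW}, the completed word is a sum of at most
$s+1$ distinct lines. Each affine line among them meets the others in at most
$s$ points, and so belongs to $\mathcal L$. Letting $u$ run through a basis of
$\mathcal P$ defines the $\phi_L$.

\smallskip
\textbf{Step 2:} \emph{If $E_L$ divides $u\in\mathcal P$, then $\phi_L(u)=0$.}

Pick $\ba\in L$ on no other line of $\mathcal L$. Pick a polynomial $x$ of
degree one whose only zero on $L$ is $\ba$, and put
\[
f:=u\,(1-x^{q-1})^{s-1}
\prod_{L'\in\mathcal L\setminus\{L\}}\big(E_{L'}/E_{L'}(\ba)\big)^s .
\]
Its degree is at most $(s-1)(q+s)<qs-s$, so it is good. Its symbol is $u$ at
$\ba$, and zero at all other points of the lines in $\mathcal L$. Applying the
check gives $\phi_L(u)=\psi_\ba(u)=0$.

\smallskip
\textbf{Step 3:} \emph{The set $S$ contains $s$ punctured lines through
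$\bzero$.}

If fewer than $s$ lines of $\mathcal L$ passed through $\bzero$, the product of
their polynomials $E_L$ would be a non-zero element of $\mathcal P$ annihilated
by every $\psi_\bzero$. This is impossible, so $\mathcal L$ consists of exactly
$s$ lines through $\bzero$. For $L\in\mathcal L$, put
$u=\prod_{L'\in\mathcal L\setminus\{L\}}E_{L'}$ and take a check with
$\psi_\bzero(u)\ne0$. By Step~2, $\phi_L(u)=\psi_\bzero(u)\ne0$. Thus
$\psi_\ba=\phi_L\ne0$ at every $\ba\in L\setminus\{\bzero\}$, and all these
points lie in $S$. Hence $|S|\ge(q-1)s$, a contradiction.
\end{proof}

\begin{proof}[Proof of~(c)]
Fix $0<\beta<\alpha$ and take $\bw=\bzero$. Choose $\bc\in\C$ uniformly. Let $B$
contain the origin, and every other point independently with probability
$\beta/q$. Obtain $\by$ from $\bc$ by setting the symbols on $B$ to zero. By
Chebyshev's inequality, $|B|<\alpha(q-s)=\alpha\Delta_{\min}q^2$ with
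probability $1-o(1)$.

We help the corrector by telling it whether each queried point lies in $B$. We
may assume that it queries exactly $(q-1)s$ distinct points other than the
origin, possibly adaptively. Each new query lies in $B$ with probability
$\beta/q$, independently of the past. So at least one does with probability
$1-e^{-\beta s}+o(1)$.

In that event, Lemma~\ref{lem:size} applies to the set $S$ of queried points
outside $B$. Given the corrector's coins and the answers it received, $\bc$ is
uniform on a coset of the space of codewords vanishing on $S$. Hence $c_\bzero$
is uniform on a set of at least $q$ symbols, and the output is right with
probability at most $1/q$. By averaging, the corrector fails with probability
at least $1-e^{-\beta s}-o(1)$ on some pair $(\bc,\by)$ at relative distance
less than $\alpha\Delta_{\min}$. Now let $\beta$ tend to $\alpha$.

Finally, for $s\ge4$ and $0<\alpha<1/4$ we have
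$1-e^{-\alpha s}\ge4\alpha-8\alpha^2>2\alpha$, which contradicts $(\ast)$.
\end{proof}

\end{document}
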